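\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=30mm]{geometry}
\usepackage[french,english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
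\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gibbs dynamics of the 2D Zakharov--Yukawa system]{On the invariant Gibbs dynamics of the two-dimensional periodic Zakharov--Yukawa system in the full range of couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the Zakharov--Yukawa system on the two-dimensional torus, in which a Schr\"odinger field drives a Klein--Gordon field through $2\g$ derivatives of its density. Its Gibbs measure exists for $0\le\g<1$ and does not exist for $\g=1$. Seong (2024) constructed invariant dynamics for $\g<\frac13$. We prove almost sure global well-posedness and invariance of the Gibbs measure for every $0\le \g<1$. We also show that the solutions are the limits of the Galerkin approximations, and that no other random solution has the Gibbs measure as its law at every time. The proof takes the operator norm approach used by Liu (2022) for the quadratic nonlinear Schr\"odinger equation and applies it at fixed times, within an energy estimate for the difference of two solutions.
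\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Pour le syst\`eme de Zakharov--Yukawa sur le tore de dimension deux, nous construisons presque s\^urement un unique flot global qui pr\'eserve la mesure de Gibbs, pour tout exposant de couplage $0\le\g<1$. Ce r\'esultat \'etait connu pour $\g<\frac13$, et la mesure n'existe pas pour $\g=1$.
\end{abstract}
\end{otherlanguage}

\tableofcontents

\section{Introduction}

\subsection{The Zakharov--Yukawa system with random initial data}

We study the following renormalized Zakharov--Yukawa system on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}
\begin{cases}
i\dt u+\Delta u=wu\\
\dt^2w+(1-\Delta)w=-D^{2\g}\big(|u|^2-\fint|u|^2\big).
\end{cases}
\label{ZY0}
\end{equation}
Here $u$ is complex-valued, $w$ is real-valued, $D=(1-\Delta)^{1/2}$, and $\T^2$ carries the normalized Lebesgue measure. The case $\g=0$ is the Yukawa (or Klein--Gordon--Schr\"odinger) system, and $\g=1$ is the massive Zakharov system. In terms of $W=w+iD^{-1}\dt w$ and the projector $P_{\ne0}$ onto non-zero frequencies, \eqref{ZY0} reads
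\begin{equation}
\begin{cases}
(i\dt+\Delta)u=wu,\qquad w=\Re W\\
(i\dt-D)W=D^{2\g-1}P_{\neq0}|u|^2.
\end{cases}
\label{ZY}
\end{equation}
We write $X=(u,W)$. Let $\mu$ be the law of
\begin{equation}
\bigg(\sum_{n\in\Z^2}\frac{g_n}{\jb n}e^{in\cdot x},\ \sqrt2\sum_{n\in\Z^2}\frac{h_n}{\jb n^{1-\g}}e^{in\cdot x}\bigg),
\label{data}
\end{equation}
where the $g_n$ and $h_n$ are independent standard complex Gaussians. This measure lives on $\cH^{-\sigma}:=H^{-\sigma}(\T^2)\times H^{-\g-\sigma}(\T^2)$ for $\sigma>0$, but not for $\sigma=0$.

For $J\in\N$, let $\Pi_J$ be the projector onto the frequencies $\{|n|\le J\}$, and put
\[
\cM_J=\sum_{|n|\le J}\big(|\ft u(n)|^2-\jb n^{-2}\big),\qquad Q_J=\int_{\T^2}w\,P_{\ne0}|\Pi_Ju|^2\,dx .
\]
Given $\kappa>0$, the truncated Gibbs measure is
\begin{equation}
d\rho_J=Z_J^{-1}\ind_{\{|\cM_J|\le\kappa\}}e^{-Q_J}d\mu .
\label{Gibbs}
\end{equation}
It is invariant under the Galerkin approximation
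\begin{equation}
\begin{cases}
(i\dt+\Delta)u=\Pi_J(w\,\Pi_Ju)\\
(i\dt-D)W=D^{2\g-1}P_{\ne0}|\Pi_Ju|^2 .
\end{cases}
\label{ZYJ}
\end{equation}
For $\g<1$, the measures $\rho_J$ converge to the Gibbs measure $\rho\ll\mu$. See Lemma \ref{LEM:Gibbs}.

Let us review what is known. In one dimension, Bourgain \cite{Bo94} proved the invariance of the Gibbs measure for the Zakharov system. In two dimensions the data \eqref{data} have negative regularity, which places them outside the deterministic local theory of Kishimoto \cite{Ki}; see also \cite{Wa} for recent global results on the Zakharov system. Oh, Seong, and Tolomeo \cite{OST} showed that for $\g=1$ the Gibbs measure on $\T^2$ cannot be normalized, even with a Wick-ordered mass cutoff. Seong \cite{Se} constructed it for all $0\le\g<1$. He also proved almost sure global well-posedness of \eqref{ZY0} and invariance of the measure for $0\le\g<\frac13$, by combining the first order expansion of Bourgain \cite{Bo96} with the random tensor estimates of Deng, Nahmod, and Yue \cite{DNY2}. As far as we know, the dynamical problem has remained open for every $\frac13\le\g<1$. The purpose of this paper is to solve it in this whole range.

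\subsection{Almost sure global well-posedness and invariance of the Gibbs measure}

Our solutions belong to a deterministic class of \emph{admissible solutions}, given in Definition \ref{DEF:adm}. They are continuous in time with values in a space $\cH^{-\sigma}$. They solve \eqref{ZY} in the sense of distributions, the two products being the limits of their smooth frequency truncations. We denote by $X_J$ the solution of \eqref{ZYJ} with $X_J(0)=X_0$.

\begin{theorem}\label{THM:main}
Let $0\le\g<1$. There is a set $\Sigma$ of full $\mu$-measure with the following properties.
\begin{itemize}
\item[(1)] For each $X_0\in\Sigma$, the system \eqref{ZY} has a unique global admissible solution $X(t)=\Phi_tX_0$ with $X(0)=X_0$. Moreover, $\Phi_t\Sigma=\Sigma$ and $\Phi_t\Phi_{t'}=\Phi_{t+t'}$ for all $t,t'\in\R$.
\item[(2)] For all $\sigma,T>0$, we have $X_J\to X$ in $C([-T,T];\cH^{-\sigma})$. The convergence holds in $\mu$-measure as $J\to\infty$, and $\mu$-almost surely along dyadic $J$.
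\item[(3)] For every $\kappa>0$, the Gibbs measure $\rho$ is invariant under $\Phi_t$.
\end{itemize}
\end{theorem}

In view of \cite{OST}, the range of $\g$ in part (3) cannot be extended to $\g=1$.

Our starting point is the treatment of the quadratic nonlinear Schr\"odinger equation (NLS) by Liu \cite{Liu}. There, the product of a Gaussian wave with an arbitrary function is viewed as a random matrix acting on that function. The random tensor estimate of \cite{DNY2} reduces its operator norm to counting the points of a resonant set with one frequency fixed. Once the zeroth frequency is removed, these points lie on a line or on a circle, so that there are $O(\ld)$ of them at frequency $\ld$.

We use the fact that the count $O(\ld)$ remains valid when the resonance function ranges over a window of length up to $\ld$. For \eqref{ZY}, the near-resonant part of the coupling between $u$ and $W$ then has operator norm about $\ld^{(\g-1)/2}$, even for a window of length $\ld^\g$. This is a gain exactly when $\g<1$. The window is also wide enough for a single normal form reduction to remove the rest of the coupling.

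All the random matrices that arise in this way depend on the solution at one time only. We can therefore bound them by the invariance of $\rho_J$, and we never expand the solution around the linear flow. The bounds enter a deterministic $L^2$ estimate for the difference of two solutions (Proposition \ref{PROP:stab}). In that estimate the action of $w$ on the difference needs no smallness, because $w$ is real. Its roughness is handled by an exponential transform, taken separately at each frequency scale.

\begin{remark}
Several of these tools have a long history. Normal form reductions go back to Shatah \cite{Sh}; see \cite{BIT} for the periodic low regularity setting. The exponential transform is due to Hairer and Labb\'e \cite{HL}, and was brought to NLS by Debussche and Weber \cite{DW}. Bourgain and Bulut \cite{BB} proved convergence of Galerkin approximations by feeding bounds obtained from invariance into a difference estimate with a logarithmic loss, in the spirit of Yudovich \cite{Yu}. The use of operator norms for \eqref{ZY0} itself began in \cite{Se}. The contribution of this paper is the fixed-time estimate of Section \ref{SEC:energy}, which combines these ideas.
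\end{remark}

\begin{remark}
The threshold $\g=1$ also agrees with the probabilistic scaling of \cite{DNY1}. Heuristically, when all frequencies have size $\ld$, the second Picard iterate of $u$ is smaller than the linear solution by a factor $\ld^{\g-1}$. For the quadratic NLS, the standard theory breaks down before the scaling threshold \cite{Liu}. Theorem \ref{THM:main} shows that the solution theory for \eqref{ZY} reaches it. Another approach to Gibbs dynamics beyond the first order expansion is the method of random averaging operators \cite{DNY1}; see \cite{WYZZ} for a recent application on $\T^2$. That method gives a structural description of the solution, which ours does not.
\end{remark}

\subsection{Uniqueness of random solutions}

Compactness arguments such as those in \cite{BTT} produce random solutions whose law at each time is the Gibbs measure, but they give no uniqueness. Our second result identifies all such solutions of \eqref{ZY}. In its statement, $wu$ and $P_{\ne0}|u|^2$ are the $\mu$-almost everywhere defined limits of Lemma \ref{LEM:prod}.

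\begin{theorem}\label{THM:uniq}
Let $0\le\g<1$ and $T>0$. Let $X$ be a random element of $C([-T,T];\cH^{-2})$. Suppose that the laws of $X(t)$, $|t|\le T$, have densities with respect to $\mu$ that are bounded in $L^2(\mu)$. Suppose also that $X$ almost surely solves \eqref{ZY} in the sense of distributions. Then, almost surely, $X(t)=\Phi_tX(0)$ for all $|t|\le T$.
\end{theorem}

\begin{remark}
We do not claim uniqueness among all distributional solutions with a given datum. Nor do we treat approximation by smooth solutions of the untruncated system, for which the bounds coming from invariance are not available.
\end{remark}

\subsection{Organization of the paper}

Section \ref{SEC:pre} contains the notation, the counting and tensor estimates, and the definition of admissible solutions. Section \ref{SEC:energy} proves the deterministic difference estimate. Section \ref{SEC:prob} verifies its hypotheses for random solutions. Theorems \ref{THM:main} and \ref{THM:uniq} are proved in Sections \ref{SEC:main} and \ref{SEC:uniq}.

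\section{Notations and preliminary lemmas}\label{SEC:pre}

\subsection{Notations}

We fix $0\le\g<1$ and set
\[
\dl=\frac{1-\g}2,\qquad 0<\eps\le\frac{\dl}{100}.
\]
Implicit constants may depend on $\g$, $\eps$, and the time $T$. The letters $K,M,N,\ld$ denote dyadic numbers $\ge1$, and $\ell(\ld)=\log(2+\ld)$. We write $\jb{f,h}=\int f\cj h\,dx$. The symbol $\|\cdot\|$ denotes the $L^2$-norm of a function, or the $L^2\to L^2$ norm of an operator. We identify functions with their sequences of Fourier coefficients.

Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $[-4,4]$. Let $S_K$ be the Fourier multiplier with symbol $\varphi(|n|^2/K^2)$. Put $P_1=S_1$ and $P_K=S_K-S_{K/2}$ for $K\ge2$. Each $S_K$ is convolution with a kernel of $L^1$-norm $O(1)$. We write $C^r=B^r_{\infty,\infty}$, so that $\|f\|_{C^r}=\sup_KK^r\|P_Kf\|_{L^\infty}$.

We use the following standard consequences of Bony's decomposition \cite[Chapter 2]{BCD}:
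\begin{equation}
\begin{gathered}
\|fh\|_{H^r}\les\|f\|_{C^{4\eps}}\|h\|_{H^r}\quad(|r|\le3\eps),\\
\|fh\|_{C^{-\eps}}\les\|f\|_{C^{4\eps}}\|h\|_{C^{-\eps}},\qquad
\|fh\|_{H^{-2\eps}}\les\|f\|_{H^{3\eps}}\|h\|_{C^{-\eps}}.
\end{gathered}
\label{prod}
\end{equation}
We also use that multiplication by a Lipschitz function is bounded on $H^r$ for $|r|\le1$.

\subsection{A counting estimate and a convolution lemma}

The coupling in \eqref{ZY} involves a wave frequency $k\neq0$ and two Schr\"odinger frequencies $n$ and $n-k$. Define
\begin{align*}
\Omega^\pm(n,k)&=|n|^2-|n-k|^2\mp\jb k,\\
\mathcal S_\ld&=\big\{(n,k):\ k\ne0,\ \tfrac\ld2<\max(|n|,|k|,|n-k|)\le\ld\big\}.
\end{align*}
The next lemma is a thickened version of the count on lines and circles in \cite{Liu}.

\begin{lemma}\label{LEM:count}
Let $L\ge\ld^\g$, and put $c(n,k)=\jb k^\g\jb{n-k}^{-2}\ind_{\mathcal S_\ld}\ind_{|\Omega^\pm|\le L}$. Then
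\[
\sup_n\sum_kc(n,k)+\sup_k\sum_nc(n,k)\les\frac L\ld\,\ell(\ld).
\]
Without the restriction on $\Omega^\pm$, the left-hand side is $\les\ld^\g\ell(\ld)$.
\end{lemma}

\begin{proof}
The last assertion is clear. It implies the first one when $L\ge c_0\ld^2$, where $c_0>0$ is a small absolute constant.

Suppose that $L<c_0\ld^2$. Then $\ld$ is large. On the support of $c$, we have
\[
\big||n|^2-|n-k|^2\big|\le L+2\ld\ll\ld^2,\qquad\max(|n|,|n-k|)\ge\ld/4 .
\]
Hence $|n|\sim|n-k|\sim\ld$.

Fix $k\ne0$. Since $|n|^2-|n-k|^2=2n\cdot k-|k|^2$, the number $n\cdot k$ lies in an interval of length $L$. Fixing first the coordinate of $n$ that corresponds to the smaller coordinate of $k$, we find $O(\ld(1+L/|k|))$ choices of $n$. Thus
\[
\sum_nc(n,k)\les|k|^\g\ld^{-1}(1+L/|k|)\les\ld^{\g-1}+L/\ld\les L/\ld.
\]
Now fix $n$. The point $n-k$ lies in an annulus of radius $\sim\ld$ and width $O(1+L/\ld)$, which contains $O(\ld+L)$ lattice points. Thus $\sum_kc(n,k)\les\ld^{\g-2}(\ld+L)\les L/\ld$.
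\end{proof}

\begin{lemma}\label{LEM:conv}
If $0<a,b\le2$ and $a+b>2$, then $\sum_k\jb k^{-a}\jb{n-k}^{-b}\les\jb n^{2-a-b}\ell(|n|)$.
\end{lemma}

\begin{proof}
Sum separately over $|k|\le|n|/2$, over $|n-k|\le|n|/2$, and over the remaining $k$, where $\jb k\sim\jb{n-k}\gtrsim\jb n$.
\end{proof}

\subsection{Tools from stochastic analysis}

We use the Wiener chaos estimate \cite[Theorem I.22]{Si}: a polynomial $F$ of degree at most two in Gaussian variables satisfies $\|F\|_{L^p}\les_p\|F\|_{L^2}$ for $2\le p<\infty$. By Minkowski's inequality, the same holds for $F$ with values in a Hilbert space.

We also need the following matrix inequality \cite[Theorem 4.1.1]{Tr}.

\begin{lemma}\label{LEM:Tropp}
Let $A_j$ be finitely many complex $d_1\times d_2$ matrices, and let $\xi_j$ be independent standard real Gaussians. If $\|\sum A_jA_j^*\|\le s^2$ and $\|\sum A_j^*A_j\|\le s^2$, then for $r>0$,
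\[
P\Big(\Big\|\sum\xi_jA_j\Big\|>rs\Big)\le(d_1+d_2)e^{-r^2/2}.
\]
\end{lemma}

Finally, let $f$ be a centered Gaussian trigonometric polynomial of degree $O(\ld)$ with $\sup_x\E|f(x)|^2\le s^2$. By Bernstein's inequality, $\|f\|_{L^\infty}$ is at most twice the maximum of $|f|$ over a grid of $O(\ld^2)$ points. Hence
\begin{equation}
P(\|f\|_{L^\infty}>rs)\les\ld^2e^{-cr^2}.
\label{sup}
\end{equation}

\subsection{Random tensor and deterministic tensor estimates}

For a distribution $a$ on $\T^2$, we define finite matrices, acting from the variable $k$ to the variable $n$, by
\begin{align*}
\bT_\ld[a]_{nk}&=\jb k^{\g-\frac12}\,\ft a(n-k)\,\ind_{\mathcal S_\ld}(n,k),\\
\bR^\pm_\ld[a]_{nk}&=\bT_\ld[a]_{nk}\,\ind_{|\Omega^\pm|\le\ld^\g},\\
\bB^\pm_\ld[a]_{nk}&=\bT_\ld[a]_{nk}\,\frac{\ind_{|\Omega^\pm|>\ld^\g}}{\Omega^\pm}.
\end{align*}
Thus $\bR_\ld^\pm$ is the near-resonant part of $\bT_\ld$, and $\bB_\ld^\pm$ will be the boundary term of the normal form. If $\psi$ and $f$ are trigonometric polynomials and $\psi$ has mean zero, then
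\begin{equation}
\int(D^{\g-\frac12}\psi)\,a\,\cj f\,dx=\sum_\ld\jb{\bT_\ld[a]\psi,f}.
\label{tri}
\end{equation}
Translating $a$ conjugates these matrices by unitary operators. Consequently, replacing $a$ by $S_Ka$ increases their norms by at most a constant factor.

Each of the three matrices has the form $\bM[a]_{nk}=\mathfrak m(n,k)\ft a(n-k)$. We define $s(\bM)\geq0$ by
\[
s(\bM)^2=\max\bigg(\sup_n\sum_k\frac{|\mathfrak m(n,k)|^2}{\jb{n-k}^2},\ \sup_k\sum_n\frac{|\mathfrak m(n,k)|^2}{\jb{n-k}^2}\bigg).
\]

\begin{lemma}\label{LEM:dten}
We have
\[
s(\bT_\ld)^2\les\ld^\g\ell(\ld),\qquad s(\bR_\ld^\pm)^2\les\ld^{-2\dl}\ell(\ld),\qquad s(\bB^\pm_\ld)^2\les\ld^{-2+2\dl}\ell(\ld).
\]
\end{lemma}

\begin{proof}
Since $\jb k^{2\g-1}\le\jb k^\g$, the first two bounds follow from Lemma \ref{LEM:count}, with $L=\ld^\g$ for the second. For the third, split according to $L/2<|\Omega^\pm|\le L$ with $L=2^j\ld^\g$, $j\ge1$. This gives
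\[
s(\bB_\ld^\pm)^2\les\sum_LL^{-2}\frac L\ld\ell(\ld)\les\ld^{-1-\g}\ell(\ld).\qedhere
\]
\end{proof}

The following is a first order random tensor estimate as in \cite{DNY2}, with a covariance bound in place of independence. See \cite{Ka} for a related derivation of random tensor estimates from matrix inequalities.

\begin{lemma}\label{LEM:rten}
Let $a$ be a centered Gaussian distribution such that $\E|\jb{a,f}|^2\le\Theta^2\|f\|_{H^{-1}}^2$ whenever $f=\Pi_\ld f$. Let $\bM\in\{\bT_\ld,\bR^\pm_\ld,\bB^\pm_\ld\}$. Then
\[
P\big(\|\bM[a]\|>r\Theta s(\bM)\big)\les\ld^2e^{-r^2/2}.
\]
In particular, $(\E\|\bM[a]\|^p)^{1/p}\les_p\Theta s(\bM)\ell(\ld)^{1/2}$ for finite $p\geq1$.
\end{lemma}

\begin{proof}
Write $\Pi_\ld a=\sum_j\xi_ja_j$, with finitely many independent standard real Gaussians $\xi_j$. For a unit vector $x$,
\begin{align*}
\sum_j\|\bM[a_j]x\|^2&=\sum_n\E\Big|\sum_k\mathfrak m(n,k)x_k\ft a(n-k)\Big|^2\\
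&\le\Theta^2\sum_{n,k}\frac{|\mathfrak m(n,k)|^2|x_k|^2}{\jb{n-k}^2}\le\Theta^2s(\bM)^2.
\end{align*}
The same computation applies to the adjoints. We conclude by Lemma \ref{LEM:Tropp}.
\end{proof}

\subsection{Admissible solutions}

Define
\[
\|a\|_{\mathcal U}=\sup_\ld\frac{\|S_\ld a\|_{L^\infty}}{\ell(\ld)}+\sup_{\ld,\pm}\Big(\ld^{-\frac12}\|\bT_\ld[a]\|+\ld^{\dl-\eps}\|\bR_\ld^\pm[a]\|+\ld^{1-\dl-\eps}\|\bB^\pm_\ld[a]\|\Big).
\]
Note that $\|a\|_{C^{-\eps}}\les\|a\|_{\mathcal U}$.

Let $I$ be a compact interval, and let $X=(u,W)$ be a continuous function on $I$ with values in pairs of distributions. Put
\[
\cN=(i\dt+\Delta)u,\qquad\cF=D^{1-2\g}(i\dt-D)W.
\]
Suppose that $\cF$ is real and has spatial mean zero. Then $\dt w=D\Im W$. For $1\le K_*\le\infty$, we set
\begin{equation}
\begin{split}
[X]_{I,K_*}={}&\sup_{t\in I}\big(\|u(t)\|_{\mathcal U}+\|W(t)\|_{C^{-\g-\eps}}\big)+\sup_{\ld,\pm}\ld^{\dl-2\eps}\big\|\,\|\bB_\ld^\pm[\cN]\|\,\big\|_{L^2_I}\\
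&+\sup_{K\le K_*}K^\eps\Big(\|\cN-(S_Kw)u\|_{L^2_IH^{-\g-2\eps}}+\big\|\cF-P_{\ne0}|S_Ku|^2\big\|_{L^2_IH^{-2\eps}}\Big).
\end{split}
\label{norm}
\end{equation}
If $\cF$ is not real with mean zero, we set $[X]_{I,K_*}=\infty$.

\begin{definition}\label{DEF:adm}
We call $X$ an \emph{admissible solution} of \eqref{ZY} on $I$ if $[X]_{I,\infty}<\infty$. It is a global admissible solution if this holds for every compact interval $I$.
\end{definition}

The second line of \eqref{norm} shows that an admissible solution solves \eqref{ZY}, with $wu=\lim_K(S_Kw)u$ and $P_{\ne0}|u|^2=\lim_KP_{\ne0}|S_Ku|^2$. The first line shows that it belongs to $C(I;\cH^{-2\eps})$. In Theorem \ref{THM:main}, admissibility refers to $\eps=\dl/100$. We allow smaller $\eps$ in order to reach every $\sigma>0$ in part (2).

\section{Energy estimates}\label{SEC:energy}

This section is deterministic. Fix an integer $A\ge2/\eps$. Given a dyadic $N$, we set
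\[
N_1=N^A,\qquad N_2=N_1^A,\qquad R=(\log N)^{\dl/16}.
\]
Our goal is the following estimate.

\begin{proposition}\label{PROP:stab}
Let $T>0$, let $0\in I\subset[-T,T]$, and let $N$ be sufficiently large in terms of $\g,\eps,T$. Suppose that $X(0)=X'(0)$ and
\[
[X]_{I,N_2}\le R,\qquad[X']_{I,N_2}\le R.
\]
Then $\sup_{t\in I}\|X(t)-X'(t)\|_{\cH^{-2\eps}}\les N^{-\eps/4}$.
\end{proposition}

We keep these hypotheses throughout the section. We consider $t\ge0$, since negative times are treated in the same way. Primes refer to $X'$. Put
\[
v=u-u',\qquad V=W-W',\qquad\Psi^+=D^{\frac12-\g}V,\qquad\Psi^-=\cj{\Psi^+}.
\]
The mean of $W$ evolves linearly, so $\Psi^\pm$ has mean zero. Moreover,
\begin{equation}
(\dt\pm iD)\Psi^\pm=\mp iD^{\g-\frac12}(\cF-\cF').
\label{Psi}
\end{equation}
We measure the difference by
\[
d(t)=\|v\|_{H^{-2\eps}}+\|V\|_{H^{-\g-2\eps}},\qquad m(t)^2=\|S_Nv\|^2+\|\Pi_{2N_1}\Psi^+\|^2+N^{-\eps}.
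\]
The bounds in $C^{-\eps}\times C^{-\g-\eps}$ show that the frequencies above $N$ contribute $O(RN^{-\eps})$ to $d$. Hence
\begin{equation}
d\les\min(R,m).
\label{dm}
\end{equation}

Let $G(t)$ be $1$ plus the sum, over $X$ and $X'$, of
\[
\sum_{\ld,\pm}\ld^{\dl-3\eps}\|\bB^\pm_\ld[\cN]\|+\sum_{K\in\{N,N_1,N_2\}}K^\eps\Big(\|\cN-(S_Kw)u\|_{H^{-\g-2\eps}}+\big\|\cF-P_{\ne0}|S_Ku|^2\big\|_{H^{-2\eps}}\Big).
\]
By \eqref{norm}, we have $\int_IG\,dt\les R$. With $w^\flat=S_{N_1}w$, we can write
\begin{equation}
(i\dt+\Delta)u=w^\flat u+\mathcal E,\qquad\|\mathcal E\|_{H^{-\g-2\eps}}\le GN_1^{-\eps},
\label{flat}
\end{equation}
and likewise for $u'$. The potential $w^\flat$ is a trigonometric polynomial that is $C^1$ in time, and $u$ is absolutely continuous in time with values in $H^{-3}$. This justifies the differentiations below. For a Schr\"odinger wave $f$, we abbreviate $\dot f=(\dt-i\Delta)f$.

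The term $\Pi_\ld(w^\flat v)$ contains interactions between very high frequencies, so we have no useful bound on $\Pi_\ld\dot v$. We first show that a small modification of $\Pi_\ld v$ does not have this defect.

\begin{lemma}\label{LEM:gauge}
For each $\ld\ge R$, there is an absolutely continuous function $z_\ld=\Pi_\ld z_\ld$ on $I$ such that
\begin{align}
\|z_\ld\|+\|\Pi_\ld v\|&\les\ld^{2\eps}d,\label{z1}\\
\|z_\ld-\Pi_\ld v\|&\les R\ld^{\g-2+7\eps}d,\label{z2}\\
\|\dot z_\ld\|&\les R\ld^{\g+7\eps}(d+GN_1^{-\eps}).\label{z3}
\end{align}
\end{lemma}

\begin{proof}
Define
\[
Y=\Delta^{-1}(1-S_\ld)w^\flat,\qquad q=e^Yu,
\]
and define $Y'$ and $q'$ from $X'$ in the same way. We take $z_\ld=\Pi_\ld(q-q')$. Since $w^\flat-\Delta Y=S_\ld w^\flat$, a direct computation from \eqref{flat} gives
\begin{equation}
(i\dt+\Delta)q=(S_\ld w^\flat)q+2\operatorname{div}(q\nabla Y)+(i\dt Y-|\nabla Y|^2)q+e^Y\mathcal E.
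\label{q}
\end{equation}

Let $p=\g+5\eps<1$. From $\|W\|_{C^{-\g-\eps}}\le R$ and $\dt w=D\Im W$, we obtain
\begin{equation}
\|S_\ld w^\flat\|_{C^{4\eps}}+\ld\|\nabla Y\|_{C^{4\eps}}+\ld\|\dt Y\|_{C^{4\eps}}+\ld^2\|Y\|_{C^{4\eps}}\les R\ld^p.
\label{Y1}
\end{equation}
The same holds for $X'$. These four functions are linear in $W$, so the definition of $d$ gives
\begin{equation}
\begin{split}
\|S_\ld(w^\flat-w'^\flat)\|_{H^{3\eps}}&+\ld\|\nabla(Y-Y')\|_{H^{3\eps}}\\
&+\ld\|\dt(Y-Y')\|_{H^{3\eps}}+\ld^2\|Y-Y'\|_{H^{3\eps}}\les\ld^pd.
\end{split}
\label{Y2}
\end{equation}
As $\ld\ge R$, the functions $Y$ and $Y'$ are $O(1)$ in the algebra $C^{4\eps}$. By \eqref{prod}, it follows that $\|q'\|_{C^{-\eps}}\les R$ and
\[
\|e^Y-1\|_{C^{4\eps}}\les R\ld^{p-2},\qquad\|e^Y-e^{Y'}\|_{H^{3\eps}}\les\ld^{p-2}d.
\]
For the last bound, we wrote $e^Y-e^{Y'}=(Y-Y')\int_0^1e^{\theta Y+(1-\theta)Y'}d\theta$. Now
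\[
q-q'-v=(e^Y-1)v+(e^Y-e^{Y'})u',
\]
so \eqref{prod} yields
\[
\|q-q'-v\|_{H^{-2\eps}}\les R\ld^{p-2}d,\qquad\|q-q'\|_{H^{-2\eps}}\les d.
\]
These imply \eqref{z1} and \eqref{z2}.

To prove \eqref{z3}, subtract the two versions of \eqref{q}. For each coefficient $b$, use
\[
\|bq-b'q'\|_{H^{-2\eps}}\les\|b\|_{C^{4\eps}}d+R\|b-b'\|_{H^{3\eps}}.
\]
By \eqref{Y1} and \eqref{Y2}, the right-hand side is:
\begin{itemize}
\item $\les R\ld^pd$ for $b=S_\ld w^\flat$;
\item $\les R\ld^{p-1}d$ for $b=\nabla Y$ and for $b=\dt Y$;
\item $\les R^2\ld^{2p-2}d\le R\ld^pd$ for $b=|\nabla Y|^2$.
\end{itemize}
After applying $\Pi_\ld$, passing to $L^2$ costs $\ld^{2\eps}$, and the divergence costs one more factor of $\ld$. Finally, $e^Y$ and $e^{Y'}$ have $W^{1,\infty}$-norm $O(R)$. Hence the terms with $\mathcal E$ and $\mathcal E'$ contribute $O(R\ld^{\g+2\eps}GN_1^{-\eps})$.
\end{proof}

We next estimate the mass of $v$ that the potential moves across the frequency $N$. Put $\chi=S_N^2$. Its symbol is $\chi_0(|n|^2/N^2)$, where $\chi_0=\varphi^2$.

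\begin{lemma}\label{LEM:flux}
For $t\in I$, we have
\[
\bigg|\int_0^t\jb{[\chi,w^\flat]v,v}\,dt'\bigg|\les N^{-\eps}.
\]
\end{lemma}

\begin{proof}
Write $w^\flat=\sum_{K\ge16N}b_K$, where $b_{16N}=S_{16N}w^\flat$ and $b_K=P_Kw^\flat$ for $K\ge32N$. Then
\begin{equation}
\|b_K\|_{L^\infty}+K^{-1}\|\dt b_K\|_{L^\infty}\les RK^{\g+\eps}.
\label{bK}
\end{equation}
For $b\in\{b_K,\dt b_K\}$, let $\bD[b]$ be the operator with matrix
\[
\bD[b]_{nn'}=\ft b(n-n')\,\frac{\chi_0(|n|^2/N^2)-\chi_0(|n'|^2/N^2)}{|n|^2-|n'|^2},
\]
where the quotient is understood as a derivative when $|n|=|n'|$. The matrices of $\bD[b]$ and $[\chi,b]$ are supported in $|n|,|n'|\le4K$. We claim that
\begin{equation}
\|\bD[b]\|\les K^{-2}\|b\|_{L^\infty}.
\label{Db}
\end{equation}

For $K=16N$, write $\chi_0(y)=\int\ft{\chi_0}(\tau)e^{i\tau y}d\tau$. Then \eqref{Db} follows from
\[
\bD[b]=\frac1{N^2}\int_\R\int_0^1i\tau\ft{\chi_0}(\tau)\,e^{-i\theta\tau\Delta/N^2}\,b\,e^{-i(1-\theta)\tau\Delta/N^2}\,d\theta\,d\tau.
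\]
For $K\ge32N$, a non-zero entry requires $|n-n'|\ge K/2$ and $\min(|n|,|n'|)\le2N\le K/16$. The part with $|n'|\le2N$ is therefore
\[
-\sum_{j\ge0}(-\Delta)^{-j-1}(1-\Pi_{K/4})\,b\,(-\Delta)^j\chi .
\]
Its norm is at most $\sum_j(K/4)^{-2j-2}(K/16)^{2j}\|b\|_{L^\infty}\les K^{-2}\|b\|_{L^\infty}$. The part with $|n|\le2N$ is symmetric. This proves \eqref{Db}.

Let $z=z_{4K}$ be given by Lemma \ref{LEM:gauge}. By \eqref{dm}, \eqref{z1}, \eqref{z2}, and \eqref{bK},
\[
\big|\jb{[\chi,b_K]v,v}-\jb{[\chi,b_K]z,z}\big|\les R^4K^{2\g-2+10\eps}.
\]
The definition of $\bD$ gives the identity
\[
i\jb{[\chi,b_K]z,z}=\frac d{dt}\jb{\bD[b_K]z,z}-\jb{\bD[\dt b_K]z,z}-\jb{\bD[b_K]\dot z,z}-\jb{\bD[b_K]z,\dot z}.
\]
By \eqref{z1}, \eqref{z3}, \eqref{bK}, and \eqref{Db}, we have
\begin{align*}
|\jb{\bD[b_K]z,z}|+|\jb{\bD[\dt b_K]z,z}|&\les R^3K^{\g-1+5\eps},\\
|\jb{\bD[b_K]\dot z,z}|+|\jb{\bD[b_K]z,\dot z}|&\les R^4GK^{2\g-2+10\eps}.
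\end{align*}
Since $\g-1=-2\dl$, all these powers of $K$ are at most $K^{-\dl}$. Integrating in time and summing over $K\ge16N$, we obtain the bound $R^5N^{-\dl}\les N^{-\eps}$.
\end{proof}

We now treat the coupling between the two equations. Choose a dyadic number $\ld_0\sim(\log N)^{1/2}$, so that $\ld_0\ge R$, and put
\begin{equation}
\eta=R^2\ld_0^{-\dl/2}\sim(\log N)^{-\dl/8}.
\label{eta}
\end{equation}

\begin{lemma}\label{LEM:coup}
Let $a\in\{u',S_{N_2}(u+u')\}$. Let $\mathfrak p_1$ and $\mathfrak p_2$ be Fourier multipliers whose symbols are bounded by $1$ and supported in $\{|k|\le2N_1\}$ and $\{|n|\le2N_2\}$, respectively. Put $\psi=\mathfrak p_1\Psi^\pm$ and $f=\mathfrak p_2v$. Then
\[
\bigg|\int_0^t\!\int(D^{\g-\frac12}\psi)\,a\,\cj f\,dx\,dt'\bigg|\les\eta\big(m(t)^2+m(0)^2\big)+\int_0^t\big(R\ld_0+\eta G+\eta\log N\big)m^2\,dt'.
\]
\end{lemma}

\begin{proof}
We use \eqref{tri}. Note that $\|\psi\|\le m$, and that
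\begin{equation}
\|\bT_\ld[a]\|\les R\ld^{\frac12},\quad\|\bR^\pm_\ld[a]\|\les R\ld^{-\dl+\eps},\quad\|\bB^\pm_\ld[a]\|\les R\ld^{-1+\dl+\eps},\quad\|\bB^\pm_\ld[\dot a]\|\les G\ld^{-\dl+3\eps}.
\label{ab}
\end{equation}

\medskip\noindent
\textbf{Case 1:} $\ld\le\ld_0$.

By \eqref{dm}, we have $\|\Pi_\ld f\|\les\ld^{2\eps}m$. These values of $\ld$ therefore contribute $O(R\ld_0m^2)$ at each time.

\medskip\noindent
\textbf{Case 2:} $\ld>\ld_0$.

Put $z=\mathfrak p_2z_\ld$. By \eqref{dm}, \eqref{z2}, and \eqref{ab},
\begin{equation}
|\jb{\bT_\ld[a]\psi,f-z}|\les R^2\ld^{\g-\frac32+7\eps}m^2.
\label{c0}
\end{equation}
Write $\dot\psi=(\dt\pm iD)\psi$. Under the linear flows, the product $\ft\psi(k)\ft a(n-k)\cj{\ft z(n)}$ oscillates like $e^{it\Omega^\pm(n,k)}$. Hence
\begin{equation}
\begin{split}
i\jb{\bT_\ld[a]\psi,z}={}&i\jb{\bR^\pm_\ld[a]\psi,z}+\frac d{dt}\jb{\bB^\pm_\ld[a]\psi,z}\\
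&-\jb{\bB^\pm_\ld[\dot a]\psi,z}-\jb{\bB^\pm_\ld[a]\psi,\dot z}-\jb{\bB^\pm_\ld[a]\dot\psi,z}.
\end{split}
\label{NF}
\end{equation}
We have $\dl\le\frac12$, $\g=1-2\dl$, and $d+GN_1^{-\eps}\les Gm$. Thus \eqref{z1}, \eqref{z3}, and \eqref{ab} give
\begin{equation}
\begin{split}
|\jb{\bR^\pm_\ld[a]\psi,z}|+|\jb{\bB^\pm_\ld[a]\psi,z}|&\les R\ld^{-\dl+3\eps}m^2,\\
|\jb{\bB^\pm_\ld[\dot a]\psi,z}|&\les G\ld^{-\dl+5\eps}m^2,\\
|\jb{\bB^\pm_\ld[a]\psi,\dot z}|&\les R^2G\ld^{-\dl+8\eps}m^2.
\end{split}
\label{c1}
\end{equation}

For the last term in \eqref{NF}, we use the definition of $G$ with $K=N$:
\[
\|\cF-\cF'\|_{H^{-2\eps}}\le\|S_N(u+u')\|_{L^\infty}\|S_Nv\|+GN^{-\eps}\les(R\log N+G)m.
\]
By \eqref{Psi} and $\g-\frac12\le\frac\g2$, it follows that $\|\Pi_\ld\dot\psi\|\les\ld^{\frac\g2+2\eps}(R\log N+G)m$. Since $\dl+\frac\g2=\frac12$, we obtain
\begin{equation}
|\jb{\bB^\pm_\ld[a]\dot\psi,z}|\les R^2\ld^{-\frac12+5\eps}(\log N+G)m^2.
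\label{c2}
\end{equation}

Every power of $\ld$ in \eqref{c0}, \eqref{c1}, and \eqref{c2} is at most $\ld^{-\dl/2}$. Integrating \eqref{NF} in time and summing over $\ld>\ld_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:stab}]
By \eqref{flat},
\[
(i\dt+\Delta)v=w^\flat v+(w^\flat-w'^\flat)u'+\mathcal E-\mathcal E'.
\]
Since $w^\flat$ is real, this gives
\[
\frac d{dt}\|S_Nv\|^2=-i\jb{[\chi,w^\flat]v,v}+2\Im\jb{(w^\flat-w'^\flat)u',\chi v}+2\Im\jb{\mathcal E-\mathcal E',\chi v}.
\]
The first term is controlled by Lemma \ref{LEM:flux}. The second is controlled by Lemma \ref{LEM:coup}, because
\[
w^\flat-w'^\flat=\tfrac12D^{\g-\frac12}S_{N_1}(\Psi^++\Psi^-).
\]
The third is $\les GN_1^{-\eps}Nm\le GN^{-1}m\le Gm^2$.

For the wave component, \eqref{Psi} gives
\[
\frac d{dt}\|\Pi_{2N_1}\Psi^+\|^2=2\Im\jb{\cF-\cF',D^{\g-\frac12}\Pi_{2N_1}\Psi^+}.
\]
With $a=S_{N_2}(u+u')$ and $f=S_{N_2}v$, the definition of $G$ shows that
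\[
\|\cF-\cF'-P_{\ne0}\Re(a\cj f)\|_{H^{-2\eps}}\le GN_2^{-\eps}.
\]
This error contributes $\les GN_2^{-\eps}N_1m\le GN_1^{-1}m\le Gm^2$. Since $\Psi^+$ has mean zero, the remaining term equals
\[
-2\Re\int\big(D^{\g-\frac12}\Pi_{2N_1}\Im\Psi^+\big)\,a\,\cj f\,dx.
\]
It is again controlled by Lemma \ref{LEM:coup}, as $\Im\Psi^+=(\Psi^+-\Psi^-)/(2i)$.

We add the two estimates and use $m(0)^2=N^{-\eps}$. For large $N$, the term $\eta\,m(t)^2$ can be absorbed into the left-hand side. We arrive at
\[
m(t)^2\les N^{-\eps}+\int_0^t\big(G+R\ld_0+\eta\log N\big)m^2\,dt'.
\]
By \eqref{eta} and $\int_IG\les R$, the coefficient has integral $O((\log N)^{1-\dl/8})$ over $I$. Gronwall's inequality now yields
\[
m(t)^2\les N^{-\eps}\exp\big(C(\log N)^{1-\dl/8}\big)\les N^{-\eps/2}.
\]
Together with \eqref{dm}, this proves the proposition.
\end{proof}

\section{Probabilistic estimates}\label{SEC:prob}

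We first estimate the nonlinearities under $\mu$. Recall that under $\mu$ the fields $u$ and $w$ are independent, with
\[
\E\big[\ft u(n)\cj{\ft u(n')}\big]=\jb n^{-2}\ind_{n=n'},\qquad\E\big[\ft w(k)\cj{\ft w(k')}\big]=\jb k^{2\g-2}\ind_{k=k'}.
\]
For $J\in\N\cup\{\infty\}$, put
\[
\cN_J=\Pi_J(w\,\Pi_Ju),\qquad\cF_J=P_{\ne0}|\Pi_Ju|^2.
\]
When $J=\infty$, we take $\Pi_\infty=\operatorname{Id}$ and define the Fourier coefficients of these products by their series, which converge in $L^2(\mu)$.

\begin{lemma}\label{LEM:prod}
Let $1\le p<\infty$. Uniformly in $J\in\N\cup\{\infty\}$ and in dyadic $K\le J$, we have
\begin{align}
\|\cN_J-(S_Kw)u\|_{L^p(\mu;H^{-\g-2\eps})}+\big\|\cF_J-P_{\ne0}|S_Ku|^2\big\|_{L^p(\mu;H^{-2\eps})}&\les_pK^{-3\eps/2},\label{p1}\\
\big\|\,\|\bB_\ld^\pm[\cN_J]\|\,\big\|_{L^p(\mu)}&\les_p\ld^{-\dl+\eps}.\label{p2}
\end{align}
In particular, $(S_Kw)u\to\cN_\infty$ and $P_{\ne0}|S_Ku|^2\to\cF_\infty$ $\mu$-almost surely as $K\to\infty$.
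\end{lemma}

\begin{proof}
By the Wiener chaos estimate, it suffices to prove \eqref{p1} for $p=2$. The $n$th Fourier coefficient of $\cN_J-(S_Kw)u$ is
\[
\sum_kc_{nk}\,\ft w(k)\,\ft u(n-k),
\]
where $|c_{nk}|\le1$, and $c_{nk}=0$ if $|k|,|n-k|\le K/2$. By Lemma \ref{LEM:conv}, its variance is
\[
\les K^{-3\eps}\sum_k\frac{\jb k^{3\eps}+\jb{n-k}^{3\eps}}{\jb k^{2-2\g}\jb{n-k}^2}\les K^{-3\eps}\jb n^{2\g-2+3\eps}\ell(|n|).
\]
This is summable against $\jb n^{-2\g-4\eps}$.

Similarly, for $k\ne0$ the products $\ft u(n)\cj{\ft u(n-k)}$, $n\in\Z^2$, are orthogonal in $L^2(\mu)$. Hence the $k$th coefficient of $\cF_J-P_{\ne0}|S_Ku|^2$ has variance $\les K^{-3\eps}\jb k^{-2+3\eps}\ell(|k|)$. This is summable against $\jb k^{-4\eps}$, and \eqref{p1} follows.

For \eqref{p2}, write
\[
\cN_J=\sum_{K,M}a_{KM},\qquad a_{KM}=\Pi_J(w_Ku_M),\qquad w_K=P_Kw,\quad u_M=P_M\Pi_Ju.
\]
By \eqref{sup}, all moments of $K^{-\g-\eps/4}\|w_K\|_{L^\infty}$ and $M^{-\eps/4}\|u_M\|_{L^\infty}$ are bounded uniformly in $K,M,J$. Let $\Lambda=\max(K,M)$ and $f=\Pi_\ld f$. In $\jb{a_{KM},f}$, we may replace $f$ by $\Pi_{4\Lambda}f$, and
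\[
\|\Pi_{4\Lambda}f\|\les\min(\Lambda,\ld)\|f\|_{H^{-1}}.
\]
If $K\ge M$, we condition on $u$. Then $a_{KM}$ is a centered Gaussian that satisfies the hypothesis of Lemma \ref{LEM:rten} with
\[
\Theta\les K^{\g-1}\|u_M\|_{L^\infty}\min(\Lambda,\ld).
\]
If $K<M$, we condition on $w$ instead. The hypothesis then holds with
\[
\Theta\les M^{-1}\|w_K\|_{L^\infty}\min(\Lambda,\ld).
\]
In both cases, Lemmas \ref{LEM:dten} and \ref{LEM:rten} give
\[
\big\|\,\|\bB^\pm_\ld[a_{KM}]\|\,\big\|_{L^p(\mu)}\les_p\ld^{-1+\dl}\ell(\ld)\,\Lambda^{\g-1+\eps/4}\min(\Lambda,\ld).
\]
There are $O(\ell(\Lambda))$ pairs $(K,M)$ for each $\Lambda$, and $0<\g+\eps/4<1$. The sum over $K$ and $M$ is therefore $\les\ld^{-1+\dl+\g+\eps/4}\ell(\ld)^2\les\ld^{-\dl+\eps}$.
\end{proof}

We next collect the facts that we need about the Gibbs measure. The substantial input is \cite[Theorem 1.1]{Se}. It states that, for $0\le\g<1$, $\kappa>0$, and $1\le p<\infty$,
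\begin{equation}
\sup_{J\in\N}\big\|\ind_{\{|\cM_J|\le\kappa\}}e^{-\widetilde Q_J}\big\|_{L^p(\mu)}<\infty,\qquad\widetilde Q_J=\frac12\int\Big(|\Pi_Ju|^2-\sum_{|n|\le J}\jb n^{-2}\Big)w\,dx.
\label{Seong}
\end{equation}

\begin{lemma}\label{LEM:Gibbs}
\textup{(i)} The sequences $\cM_J$ and $Q_J$ converge in $L^2(\mu)$, and $\mu$-almost surely along dyadic $J$.

\smallskip\noindent
\textup{(ii)} For each $\kappa>0$, we have $Z_J\sim_\kappa1$, and the densities $d\rho_J/d\mu$ converge in $L^2(\mu)$. The limit defines the Gibbs measure $\rho$.

\smallskip\noindent
\textup{(iii)} The system \eqref{ZYJ} has a global flow, which preserves $\rho_J$.
\end{lemma}

\begin{proof}
(i) For $J\le J'$, we have $\E|\cM_J-\cM_{J'}|^2\les J^{-2}$. By independence and \eqref{p1},
\[
\E|Q_J-Q_{J'}|^2=\E\|\cF_J-\cF_{J'}\|_{H^{\g-1}}^2\les J^{-3\eps}.
\]
These rates give both kinds of convergence.

\medskip\noindent
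(ii) We have $Q_J=2\widetilde Q_J-\cM_J\ft w(0)$. By \eqref{Seong} and H\"older's inequality, the functions $\ind_{\{|\cM_J|\le\kappa\}}e^{-Q_J}$ are bounded in $L^p(\mu)$ for every finite $p$.

Each $\cM_J$, as well as the limit $\cM$, is the sum of $|\ft u(0)|^2-1$ and an independent variable of mean zero. Since $|\ft u(0)|^2$ has a positive density on $(0,\infty)$, the laws of $\cM_J$ and $\cM$ have no atoms and give positive mass to $[-\kappa,\kappa]$. Thus the functions above are non-zero, and they converge in measure to a non-zero limit. By uniform integrability, they converge in $L^2(\mu)$.

\medskip\noindent
(iii) The pair $(\Pi_Ju,\Pi_{2J}W)$ solves a closed finite-dimensional system with a divergence-free vector field. This system conserves $\|\Pi_Ju\|^2$, so its solutions are global. It also conserves
\[
\|\nabla\Pi_Ju\|^2+\tfrac12\|D^{1-\g}\Pi_{2J}W\|^2+Q_J.
\]
By Liouville's theorem, it preserves the corresponding factor of $\rho_J$. The remaining Fourier coefficients are only multiplied by phases, and this preserves the complementary Gaussian factor.
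\end{proof}

We can now show that bounds on the laws at fixed times imply the hypothesis of Proposition \ref{PROP:stab}.

\begin{proposition}\label{PROP:bound}
Let $I=[-T,T]$ and $J\in\N\cup\{\infty\}$. Let $X$ be a random element of $C(I;\cH^{-2})$ that almost surely solves \eqref{ZYJ}, or \eqref{ZY} when $J=\infty$. Suppose that, for each $t\in I$, the law of $X(t)$ has a density with respect to $\mu$ of $L^2(\mu)$-norm at most $\Theta$. Then, for every finite $p\ge2$,
\[
\E\,[X]_{I,J}^p\le C(p,T,\Theta),
\]
where the constant does not depend on $J$.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, any measurable $F\ge0$ satisfies
\begin{equation}
\E F(X(t))\le\Theta\|F\|_{L^2(\mu)}.
\label{CS}
\end{equation}
Consider first the terms of \eqref{norm} that are $L^2$-norms in time. We bound the suprema over $\ld$ and $K$ by sums. Then Minkowski's inequality, \eqref{CS}, and Lemma \ref{LEM:prod} bound their moments, since the factors $\ld^{-\eps}$ and $K^{-\eps/2}$ that remain are summable. In the same way, the equation shows that
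\[
\Xi:=\|\dt X\|_{L^2_I(H^{-3}\times H^{-3})}
\]
has moments of all orders, bounded uniformly in $J$.

It remains to treat the supremum in time. Define the seminorms
\begin{align*}
\mathfrak n_\ld(X)={}&\frac{\|S_\ld u\|_{L^\infty}}{\ell(\ld)}+\ld^{-\g-\eps}\|P_\ld W\|_{L^\infty}\\
&+\max_\pm\Big(\ld^{-\frac12}\|\bT_\ld[u]\|+\ld^{\dl-\eps}\|\bR_\ld^\pm[u]\|+\ld^{1-\dl-\eps}\|\bB_\ld^\pm[u]\|\Big).
\end{align*}
Under $\mu$, the pointwise variances of $S_\ld u$ and $P_\ld W$ are $O(\ell(\ld))$ and $O(\ld^{2\g})$. Also, $u$ satisfies the hypothesis of Lemma \ref{LEM:rten} with constant $1$. Thus \eqref{sup}, Lemma \ref{LEM:dten}, and Lemma \ref{LEM:rten} give
\begin{equation}
\mu(\mathfrak n_\ld>r)\les\ld^2e^{-cr^2\ell(\ld)}.
\label{tail}
\end{equation}

We also have the crude bound $\mathfrak n_\ld(X)\les\ld^6\|X\|_{H^{-3}\times H^{-3}}$. Let $\Gamma_\ld\subset I$ be a $\ld^{-12}$-dense set of $O(\ld^{12})$ points. By the Cauchy--Schwarz inequality in time,
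\[
\sup_{t\in I}\mathfrak n_\ld(X(t))\le\max_{t\in\Gamma_\ld}\mathfrak n_\ld(X(t))+C\,\Xi.
\]
Finally, \eqref{CS} and \eqref{tail} show that, for large $r$,
\[
P\Big(\sup_\ld\max_{t\in\Gamma_\ld}\mathfrak n_\ld(X(t))>r\Big)\les\Theta\sum_\ld\ld^{13}e^{-cr^2\ell(\ld)/2}\les\Theta e^{-c'r^2}.
\]
Since $\|u\|_{\mathcal U}+\|W\|_{C^{-\g-\eps}}\les\sup_\ld\mathfrak n_\ld(X)$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{THM:main}}\label{SEC:main}

\noindent
\textbf{Uniqueness.}
Let $X$ and $X'$ be admissible solutions on an interval $I\ni0$ with the same initial datum. The hypotheses of Proposition \ref{PROP:stab} hold for all large $N$. Letting $N\to\infty$, we get $X=X'$.

\medskip\noindent
\textbf{Convergence along dyadic $J$.}
Fix $I=[-T,T]$. By Lemma \ref{LEM:Gibbs} and Proposition \ref{PROP:bound},
\[
\sup_{J\in\N}\int[X_J]_{I,J}^p\,d\rho_J<\infty
\]
for every $\kappa>0$ and every finite $p\geq2$. For $\kappa,B\in\N$, put
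\[
E_J=\{|\cM_J|\le\kappa,\ |Q_J|\le B\},\qquad E=\bigcap_{J\text{ dyadic}}E_J.
\]
By Lemma \ref{LEM:Gibbs}\,(i), the union of the sets $E$ over all $\kappa$ and $B$ has full $\mu$-measure. On $E_J$ we have $d\mu\le Z_Je^Bd\rho_J$, so that
\begin{equation}
\sup_{J\in\N}\int_{E_J}[X_J]_{I,J}^p\,d\mu<\infty.
\label{mom}
\end{equation}
Take $p=64/\dl$. Chebyshev's inequality gives
\begin{equation}
\mu\big(E_J\cap\{[X_J]_{I,J}>(\log J)^{\dl/32}\}\big)\les_{\kappa,B}(\log J)^{-2}.
\label{cheb}
\end{equation}
This is summable over dyadic $J\geq2$. By the Borel--Cantelli lemma, $\mu$-almost surely we have $[X_J]_{I,J}\le(\log J)^{\dl/32}$ for all large dyadic $J$.

Let $N=N(J)$ be the largest dyadic number such that $N^{A^2}\le J$. For large $J$, we have $(\log2J)^{\dl/32}\le(\log N)^{\dl/16}$. Hence Proposition \ref{PROP:stab} applies to $X_J$ and $X_{2J}$, and gives
\[
\|X_J-X_{2J}\|_{C(I;\cH^{-2\eps})}\les J^{-\eps/(4A^2)}.
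\]
Therefore, $\mu$-almost surely, $X_J$ converges along dyadic $J$ to a limit $X$ in $C(I;\cH^{-2\eps})$. We apply this for all $T\in\N$ and along a sequence $\eps\to0$. The limit $X$ is then defined on $\R$, does not depend on $\eps$, and the almost sure convergence in part (2) holds.

\medskip\noindent
\textbf{Admissibility of the limit.}
By \eqref{mom} and Fatou's lemma, the lower limit of $[X_J]_{I,J}$ along dyadic $J$ is finite $\mu$-almost surely.

For fixed $\ld$ and $K$, each quantity in \eqref{norm} is lower semicontinuous under convergence in $C(I;\cH^{-2\eps})$. Indeed, the seminorms $\mathfrak n_\ld$ and the products $(S_Kw)u$ and $|S_Ku|^2$ pass to the limit. The expressions $\cN$ and $\cF$ converge as space-time distributions, and norms in $L^2_I$ are weakly lower semicontinuous. The condition that $\cF$ be real with mean zero is also preserved. Consequently,
\[
[X]_{I,\infty}\le\liminf_{J\text{ dyadic}}[X_J]_{I,J}<\infty\qquad\mu\text{-almost surely}.
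\]

Let $\Sigma$ be the set of all data that admit a global admissible solution, with $\eps=\dl/100$. We have just shown that its complement is $\mu$-null. Time translates of global admissible solutions are again global admissible solutions. Together with uniqueness, this gives $\Phi_t\Sigma=\Sigma$ and the group property. Part (1) is proved. Note also that $\Phi_t$ is $\mu$-measurable, being an almost everywhere limit of the flows of \eqref{ZYJ}.

\medskip\noindent
\textbf{Convergence along all $J$.}
By Lemma \ref{LEM:Gibbs}\,(i), we can make $\sup_J\mu(E_J^c)$ as small as we wish by taking $\kappa$ and $B$ large. Hence \eqref{cheb} shows that
\[
\mu\big([X_J]_{I,J}>(\log J)^{\dl/32}\big)\longrightarrow0
\]
as $J\to\infty$ through all integers. The same is true with $[X]_{I,\infty}$ in place of $[X_J]_{I,J}$. Applying Proposition \ref{PROP:stab} to $X_J$ and $X$, with $N=N(J)$, we obtain the convergence in measure in part (2).

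\medskip\noindent
\textbf{Invariance.}
Let $F$ be a bounded continuous function on $\cH^{-2\eps}$, and let $t\in\R$. By Lemma \ref{LEM:Gibbs}, the measure $\rho_J$ is invariant under \eqref{ZYJ} and converges to $\rho$ in total variation. Using part (2) and dominated convergence along dyadic $J$, we find
\[
\int F(\Phi_tX_0)\,d\rho=\lim_J\int F(X_J(t))\,d\rho_J=\lim_J\int F\,d\rho_J=\int F\,d\rho.
\]
This proves part (3). \qed

\section{Proof of Theorem \ref{THM:uniq}}\label{SEC:uniq}

Let $I=[-T,T]$. Proposition \ref{PROP:bound} with $J=\infty$ shows that $[X]_{I,\infty}<\infty$ almost surely. In other words, $X$ is almost surely an admissible solution on $I$. Since the law of $X(0)$ is absolutely continuous with respect to $\mu$, we also have $X(0)\in\Sigma$ almost surely. Thus $X(t)$ and $\Phi_tX(0)$ are admissible solutions on $I$ with the same initial datum. They coincide by the uniqueness proved in Section \ref{SEC:main}. \qed

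\end{document}
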